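\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cB}{\overline{\mathbb B}}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\NN}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\Dir}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathrm D}
\newcommand{\WW}{\mathrm W}
\newcommand{\LL}{\mathrm L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Esg}{\mathrm E_{\mathrm{sg}}}
\newcommand{\Eren}{\mathrm E_{\mathrm{ren}}}
\newcommand{\sys}{\mathrm{sys}(\mathcal N)}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Universality for general integrands]{Universality of renormalisable mappings in two dimensions: general integrands and core energies}
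\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that almost minimisers of $\int_\Omega F_n(u,\D u)\dd x$, among maps from a planar domain into a compact manifold, converge along a subsequence to a renormalisable singular harmonic map. We only require that $F_n$ tends to the Dirichlet integrand and satisfies two-sided growth bounds; convexity and rotational symmetry are not needed. For polar convex integrands we remove the concavity hypothesis of Irving and Van Vaerenbergh and expand the minimal energy to second order. The expansion contains a core energy. It agrees with their explicit constant for geodesics of systolic length, but an example on a torus shows that their formula fails for general targets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded connected Lipschitz domain, $\NN\subset\R^\nu$ a smooth compact connected submanifold without boundary, and $g\in\WW^{1/2,2}(\partial\Omega;\NN)$. If $\NN$ is not simply connected, every $\NN$-valued extension of $g$ may have infinite Dirichlet energy $\Dir(u;\Omega)\doteq\frac12\int_\Omega|\D u|^2$. One can then replace $\frac12|\xi|^2$ by integrands $F_n$ of slower growth and study
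\begin{equation}\label{eq:problem}
\F_n(u;E)\doteq\int_E F_n(u,\D u)\dd x,\qquad \mathrm I_n\doteq\inf\big\{\F_n(u;\Omega):u\in\WW^{1,1}_g(\Omega;\NN)\big\},
\end{equation}
where the subscript $g$ prescribes the trace. A sequence $(u_n)_n$ in this class is \emph{asymptotically minimising} if $\F_n(u_n;\Omega)-\mathrm I_n\to0$.

The $p$-energy with $p\nearrow2$ was treated by \textsc{Hardt} and \textsc{Lin} \cite{HL} for the circle, and by \textsc{Van Schaftingen} and \textsc{Van Vaerenbergh} \cite{VSVV} for general targets. The most general result we know of is due to \textsc{Irving} and \textsc{Van Vaerenbergh} \cite{IVV}. They take $F_n=f_n(|\xi|)$, where the $f_n$ are Young functions tending to $t^2/2$, each $f_n(\sqrt t)$ is concave beyond a fixed threshold, and the \emph{vortex energy}
\[
\V(f_n)\doteq2\int_1^\infty\frac{f_n(t)}{t^3}\dd t
\]
is finite. Their Theorems 1.1 and 1.2 state that $\mathrm I_n/\V(f_n)$ tends to the singular energy $\Esg(g)$, that asymptotically minimising sequences subconverge to a renormalisable harmonic map $u_*$, and that
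\begin{equation}\label{eq:IVV}
\mathrm I_n-\Esg(g)\V(f_n)\to\Eren(u_*)+\sum_{i=1}^\kappa\mathrm H(\gamma_i),\qquad \mathrm H(\gamma)\doteq\e(\gamma)\log\frac{2\pi}{\lambda(\gamma)}.
\end{equation}
Here $\gamma_1,\dots,\gamma_\kappa$ are the geodesics at the singularities of $u_*$, $\lambda(\gamma)$ is the least length in the free homotopy class of $\gamma$, and $\e(\gamma)\doteq\lambda(\gamma)^2/4\pi$; see Section \ref{sec:top} for the terminology. They ask whether non-polar integrands, or integrands depending on $(x,u)$, can be allowed.

We show that the convergence holds for all \emph{admissible} families (Definition \ref{def:adm}). These include
\begin{enumerate}[(a)]
\item $f_n(|\xi|)$, for any Young functions $f_n\to t^2/2$ with $\V(f_n)<\infty$ and $f_n(t)\le\Lambda(1+t^2)$; this covers the class of \cite{IVV};
\item the anisotropic energy $\frac1{p_n}\sum_{i,j}|\xi_{ij}|^{p_n}$, where $p_n\nearrow2$;
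\item the area of the graph of $u$, rescaled as $\delta_n^{-2}\big(\sqrt{\det(\mathrm{Id}+\delta_n^2\xi^{\mathsf T}\xi)}-1\big)$, where $\delta_n\searrow0$;
\item $b_n(y,\xi)f_n(|\xi|)$, with $f_n$ as in (a) and arbitrary Borel functions $\Lambda^{-1}\le b_n\le\Lambda$ that equal $1$ for $|\xi|\le n$.
\end{enumerate}
The energy stored at a singularity is measured by a cell problem on a disc, which involves neither $\Omega$ nor $g$. For a minimising geodesic $\gamma$ and $\rho>0$, we set
\begin{equation}\label{eq:Q}
\mathrm Q_n(\gamma,\rho)\doteq\inf\big\{\F_n(w;\B(0,\rho)):w\in\WW^{1,1}(\B(0,\rho);\NN),\ w(\rho\,\cdot)=\gamma\text{ on }\Sp\big\}+\e(\gamma)\log\frac1\rho .
\end{equation}

\begin{theorem}\label{thm:main}
Let $(F_n)_n$ be admissible and $(u_n)_n$ asymptotically minimising. Along a subsequence, $u_n$ converges strongly in $\WW^{1,1}$ to a renormalisable map $u_*$ with trace $g$ and singularities $a_1,\dots,a_\kappa\in\Omega$. There are geodesics $\gamma_i$ tangent to $u_*$ at $a_i$ such that, with $\Omega_\rho\doteq\Omega\setminus\bigcup_i\cB(a_i,\rho)$, the following holds.
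\begin{enumerate}[\rm(i)]
\item For small $\rho>0$, $u_*$ minimises $\Dir(\cdot\,;\Omega_\rho)$ among $\NN$-valued maps with the same trace.
\item For small $\rho>0$, we have $\int_{\Omega_\rho}f_n(\frac12|\D u_n-\D u_*|)\dd x\to0$.
\item $\Eren(u_*)\le\Eren(v)$ for every renormalisable $v$ with trace $g$ that has $\kappa$ singularities, at any positions, with tangent geodesics $\gamma_1,\dots,\gamma_\kappa$.
\item $\displaystyle\lim_{\rho\to0}\ \limsup_{n\to\infty}\Big|\mathrm I_n-\sum_{i=1}^\kappa\mathrm Q_n(\gamma_i,\rho)-\Eren(u_*)\Big|=0$.
\end{enumerate}
\end{theorem}

The factor $\frac12$ in (ii) can be omitted if $f_n(2t)\le C(1+f_n(t))$, as is the case in \cite{IVV}. For polar convex integrands we can identify the divergent part of $\mathrm Q_n$.

\begin{theorem}\label{thm:polar}
Let $F_n=f_n(|\xi|)$ be as in {\rm(a)}.
\begin{enumerate}[\rm(i)]
\item $|\mathrm I_n-\Esg(g)\V(f_n)|\le C$, where $C$ depends only on $\Lambda$, $\Omega$, $\NN$ and $g$.
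\item In Theorem \ref{thm:main}, $(\gamma_1,\dots,\gamma_\kappa)$ is a minimal resolution of $g$. Along a further subsequence,
\begin{equation}\label{eq:expansion}
\mathrm I_n-\Esg(g)\V(f_n)\to\Eren(u_*)+\sum_{i=1}^\kappa q(\gamma_i),
\end{equation}
where the \emph{core energy} is defined along that subsequence by
\[
q(\gamma)\doteq\lim_{\rho\to0}\ \limsup_{n\to\infty}\big[\mathrm Q_n(\gamma,\rho)-\e(\gamma)\V(f_n)\big].
\]
Moreover $u_*$ minimises the right-hand side of \eqref{eq:expansion} among renormalisable maps with trace $g$ whose tangent geodesics form a minimal resolution.
\item We always have $q(\gamma)\le\mathrm H(\gamma)$, and equality holds if $\lambda(\gamma)=\sys$.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:IVV} holds without any concavity assumption when $\NN$ is a circle or a real projective space, since minimal resolutions then consist of geodesics of systolic length. For general targets, $q$ cannot be replaced by $\mathrm H$.

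\begin{theorem}\label{thm:counter}
Let $\Omega=\B$ be the unit disc and $f_n(t)=k_n^2f(t/k_n)$, where $k_n\to\infty$ and $f(t)$ is either $\sqrt{1+t^2}-1$ or $\int_0^t\min\{s,1\}\dd s$. There are a smooth Riemannian torus $\NN$ and a minimising geodesic $g$ with $\Esg(g)=\pi$ such that
\[
\limsup_{n\to\infty}\big[\mathrm I_n-\pi\V(f_n)\big]<0,
\]
whereas $\Eren(v)+\sum_i\mathrm H(\beta_i)\ge0$ for every renormalisable $v$ with trace $g$ whose tangent geodesics $\beta_i$ form a minimal resolution.
\end{theorem}

These integrands are examples (b) and (c) of \cite{IVV}, so the expansion in \cite[Thm.~1.2(iii)]{IVV} is false as stated. The reason is that a singularity can save energy by splitting at the scale $1/k_n$. In Step 4 of the proof of \cite[Thm.~5.1]{IVV}, Fatou's lemma is applied to a function of the radius which may be negative on circles too small to enclose the singularities of $u_n$. None of our proofs relies on \cite{IVV} or \cite{VSVV}.

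On the other hand, the universality of the vortex map \cite[Thm.~1.3]{IVV} extends to every admissible family.

\begin{theorem}\label{thm:vortex}
Let $\Omega=\B$, $\NN=\Sp$ and $g(x)=x$. For any admissible family, every asymptotically minimising sequence converges to $x/|x|$ strongly in $\WW^{1,1}$.
\end{theorem}

\textit{Innovations.} In \cite{IVV,VSVV}, and in the Ginzburg--Landau theory for general targets \cite{MRV2}, compactness comes from a lower bound that matches the upper bound up to a constant. For admissible families we have no formula even for the leading term of $\mathrm I_n$. Instead we look at the first scale $1/s$ at which $s\int(|\D u_n|-s)_+$ is of moderate size, cut out the cores of $u_n$ at that scale, and transplant them into a model map. Almost minimality then prevents this scale from tending to zero.

Several tools are borrowed. Renormalisable maps, resolutions and the exterior cone argument come from \textsc{Monteil}, \textsc{Rodiac} and \textsc{Van Schaftingen} \cite{MRV}, and cell problems such as \eqref{eq:Q} from \cite{BBH,MRV2}. We also use projected averages \cite{SU,BN}, interpolation on thin annuli in the manner of \textsc{Luckhaus} \cite{Lu}, and the growth and merging of discs of \textsc{Jerrard} \cite{J} and \textsc{Sandier} \cite{S}.

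\textit{Future directions.} We do not compute $q$ for non-systolic geodesics. In particular, we do not decide whether \eqref{eq:IVV} holds for the $p$-energy and all targets. For general admissible families we do not claim that the limiting resolution is minimal, and dependence on $x$ is covered only perturbatively (Remark \ref{rem:x}).

\textit{Structure of the paper.} Sections \ref{sec:growth} and \ref{sec:top} set up the integrands and the topology, and Section \ref{sec:scale} contains the estimates at a single scale. Compactness is established in Section \ref{sec:compact}. Theorem \ref{thm:main} is proved in Section \ref{sec:conv}, Theorem \ref{thm:polar} in Section \ref{sec:polar}, and Theorems \ref{thm:counter} and \ref{thm:vortex} in Section \ref{sec:vortex}.

\section{Growth structures}\label{sec:growth}

\subsection{Assumptions}
A \emph{Young function} is a convex non-decreasing $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. We write $\xi_1,\xi_2$ for the columns of $\xi\in\R^{\nu\times2}$ and $|\xi|$ for its Frobenius norm.

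\begin{definition}\label{def:adm}
A family of Borel functions $F_n:\NN\times\R^{\nu\times2}\to[0,\infty)$ is \emph{admissible} if $F_n(y,\xi)\to\frac12|\xi|^2$ locally uniformly, and there are $\Lambda\ge1$ and Young functions $f_n$ with $\V(f_n)<\infty$ such that
\begin{gather}
f_n(t)\le\Lambda(1+t^2),\label{eq:quad}\\
\Lambda^{-1}f_n(|\xi|)-1\le F_n(y,\xi)\le\Lambda\big(1+f_n(|\xi|)+|\xi_1\wedge\xi_2|\big).\label{eq:growth}
\end{gather}
\end{definition}

The last term accommodates example (c), since $\det(\mathrm{Id}+\delta^2\xi^{\mathsf T}\xi)=1+\delta^2|\xi|^2+\delta^4|\xi_1\wedge\xi_2|^2$. Throughout, $C$ may depend on $\Omega$, $\NN$, $g$, $\Lambda$ and on parameters that we indicate, but never on $n$.

\subsection{Decomposition by scales}
Given a Young function $f$, let $f''$ be the measure on $[0,\infty)$ with $f''([0,t])=f'_+(t)$, so that $f(t)=\int(t-s)_+\,f''(\mathrm ds)$. Put
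\[
W_f(a,b)\doteq2\int_a^b\frac{f(t)}{t^3}\dd t,\qquad \mu_f(\mathrm ds)\doteq\frac{f''(\mathrm ds)}s,\qquad m_u(s)\doteq s\int_\Omega(|\D u|-s)_+\dd x .
\]
We abbreviate $W_n=W_{f_n}$ and $\mu_n=\mu_{f_n}$. For $u\in\WW^{1,1}$ the function $m_u$ is continuous, and by Fubini's theorem
\begin{equation}\label{eq:layer}
\int_{[1,\infty)}m_u\dd\mu_f\le\int_\Omega f(|\D u|)\dd x.
\end{equation}

\begin{lemma}\label{lem:calc}
Let $f$ be a Young function satisfying \eqref{eq:quad}, with $\V(f)<\infty$.
\begin{enumerate}[\rm(a)]
\item If $J$ is an interval with endpoints $1\le a\le b\le\infty$, then $f_+'(a)\le5\Lambda a$, $W_f(a,b)\le4\Lambda\log(b/a)$ and $|\mu_f(J)-W_f(a,b)|\le C$.
\item If $\ell>0$ and $0\le r_1\le r_2\le1$, then
\[
\int_{r_1}^{r_2}2\pi rf\Big(\frac\ell{2\pi r}\Big)\dd r=\frac{\ell^2}{4\pi}W_f\Big(\frac\ell{2\pi r_2},\frac\ell{2\pi r_1}\Big).
\]
This differs from $\frac{\ell^2}{4\pi}W_f(1/r_2,1/r_1)$ by at most a constant, which is uniform for $\ell$ in compact subsets of $(0,\infty)$.
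\end{enumerate}
\end{lemma}

\begin{proof}
Convexity gives $f'_+(a)\le f(2a)/a\le5\Lambda a$, so the atoms of $\mu_f$ in $[1,\infty)$ have mass at most $5\Lambda$. Two integrations by parts give $\mu_f((a,b])=[f'_+(t)/t+f(t)/t^2]_a^b+W_f(a,b)$ for finite $b$. Together with \eqref{eq:quad} this proves (a). For (b), substitute $t=\ell/2\pi r$ and use that $f(t)/t^2\le\Lambda(1+t^{-2})$.
\end{proof}

\subsection{Convergence properties}
Let $(F_n)_n$ be admissible. Since $F_n\le C(1+|\xi|^2)$, dominated convergence gives $\F_n(w;E)\to\Dir(w;E)$ whenever $E$ is bounded and $\D w\in\LL^2(E)$. Testing \eqref{eq:growth} with matrices of rank one and using Fatou's lemma, we also find
\begin{equation}\label{eq:diverge}
\liminf_{n\to\infty}f_n(t)\ge\frac{t^2}{2\Lambda}-1,\qquad\lim_{T\to\infty}\liminf_{n\to\infty}W_n(S,T)=\infty\quad\text{for each }S\ge1.
\end{equation}
In particular $\V(f_n)\to\infty$.

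\begin{lemma}\label{lem:lsc}
Let $u_n,u$ be $\NN$-valued maps with $\D u_n\rightharpoonup\D u$ weakly in $\LL^1(E)$, where $E$ is bounded. Then $\Dir(u;E)\le\liminf_n\F_n(u_n;E)$. If also $\limsup_n\F_n(u_n;E)\le\Dir(u;E)<\infty$, then $\D u_n\to\D u$ in $\LL^1(E)$ and $\int_Ef_n(\frac12|\D u_n-\D u|)\to0$.
\end{lemma}

\begin{proof}
Choose $K_n\to\infty$ so slowly that $F_n-\frac12|\xi|^2\to0$ uniformly on $\{|\xi|\le K_n\}$. Let $E_n=E\cap\{|\D u_n|>K_n\}$ and $\zeta_n=\mathbf 1_{E\setminus E_n}\D u_n$. By equi-integrability, $|E_n|\to0$ and $\zeta_n-\D u_n\to0$ in $\LL^1(E)$. Moreover
\[
\F_n(u_n;E)=\frac12\int_E|\zeta_n|^2+\F_n(u_n;E_n)+o(1),
\]
which gives the first claim. Under the second assumption, $\zeta_n\to\D u$ strongly in $\LL^2(E)$ and $\F_n(u_n;E_n)\to0$. On $E\setminus E_n$ we conclude from $f_n(t)\le2\Lambda(t+t^2)$. On $E_n$ we use
\[
f_n(\tfrac12|\D u_n-\D u|)\le f_n(|\D u_n|)+f_n(|\D u|)\le\Lambda\big(F_n(u_n,\D u_n)+2+|\D u|^2\big).
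\]
If $f_n(2t)\le C(1+f_n(t))$, the same argument works without the factor $\frac12$.
\end{proof}

\section{Topological quantities and renormalised energies}\label{sec:top}

We write $\B(a,r)$ for open discs and $\Pi$ for the smooth nearest point projection from a tubular neighbourhood onto $\NN$. All homotopies are free.

\subsection{Geodesics and resolutions}
Each class of loops contains a constant-speed loop of least length $\lambda$, called a \emph{minimising geodesic}. We fix one in each class and call it \emph{preferred}. The least positive value of $\lambda$ is the systole $\sys$. Uniformly close loops are homotopic, through the image under $\Pi$ of their linear interpolation. By the Arzel\`a--Ascoli theorem, it follows that only finitely many classes have $\lambda\le L$, and that each $L$-Lipschitz loop is joined to its preferred geodesic by a $C(L)$-Lipschitz homotopy. We write $u_\gamma(x)\doteq\gamma(x/|x|)$ for the \emph{cone} over $\gamma$.

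We recall the following from \cite[\S2]{MRV}. Loops $\gamma_1,\dots,\gamma_k$ form a \emph{resolution} of $g$ if, after removing $k$ disjoint closed discs from $\Omega$, there is an $\NN$-valued map on the remainder whose boundary values are homotopic to $g$ and to the $\gamma_i$. This map may equivalently be taken continuous or $\WW^{1,2}$. If the $\gamma_i$ are Lipschitz, it can be taken in $\WW^{1,2}$ with exactly these traces, for any choice of the discs. The \emph{singular energy} $\Esg(g)$ is the minimum of $\sum_i\e(\gamma_i)$ over all resolutions, and a resolution by non-trivial loops attaining it is \emph{minimal}. Every resolution satisfies
\begin{equation}\label{eq:subadd}
\Esg(g)\le\sum_i\Esg(\gamma_i).
\end{equation}

By attaching thin collars to $\Omega$ we obtain Lipschitz domains $\Omega\Subset\Omega'\Subset\Omega''$ and a map $U\in\WW^{1,2}(\Omega''\setminus\overline\Omega;\NN)$ with trace $g$ on $\partial\Omega$, which is Lipschitz near $\partial\Omega'$; see \cite[Thm.~2]{BD} and \cite{MRV}. Then $U|_{\partial\Omega'}$ and $g$ have the same resolutions. We write $\bar u$ for the extension by $U$ of $u\in\WW^{1,1}_g(\Omega;\NN)$, and fix $d\in(0,1]$ smaller than the distances from $\Omega$ to $\partial\Omega'$ and from $\Omega'$ to $\partial\Omega''$.

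\subsection{Model maps}
For each $N$, fix $\rho_N\le1$ and $N$ disjoint discs $\cB(b_i,\rho_N)\subset\Omega$. To each resolution $(\gamma_1,\dots,\gamma_k)$ by preferred geodesics, with $k\le N$, we associate a \emph{model map} $\Gamma$. It has trace $g$, equals $u_{\gamma_i}(\cdot-b_i)$ on $\B(b_i,\rho_N)$ for $i\le k$, and is $\WW^{1,2}$ on the rest of $\Omega$. Only finitely many model maps have all $\lambda(\gamma_i)\le L$. Since cones have gradients of rank at most one, Lemma \ref{lem:calc}(b) shows that these maps satisfy
\begin{equation}\label{eq:model}
\F_n\Big(\Gamma;\Omega\setminus\bigcup_{i\le k}\B(b_i,r)\Big)\le\Lambda\sum_i\e(\gamma_i)\,W_n(1,1/r)+C(N,L)\qquad(0\le r\le\rho_N).
\end{equation}
Taking $r=0$ and a minimal resolution gives
\begin{equation}\label{eq:upper}
\mathrm I_n\le\Lambda\Esg(g)\V(f_n)+C.
\end{equation}
If $F_n=f_n(|\xi|)$, both bounds hold without the factor $\Lambda$.

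\begin{remark}\label{rem:x}
Suppose that $|\tilde F_n(x,y,\xi)-F_n(y,\xi)|\le\eps_n(1+F_n(y,\xi))$ with $\eps_n\V(f_n)\to0$. By \eqref{eq:upper}, the two families have the same asymptotically minimising sequences, and their infima differ by $o(1)$. Hence our theorems apply to $\tilde F_n$.
\end{remark}

\subsection{Renormalisable mappings}
Let $v$ be $\NN$-valued and locally $\WW^{1,2}$ in a punctured disc around $b$. Its restrictions to circles centred at $b$ lie in a single class; let $\lambda_b$ be its least length and $\e_b=\lambda_b^2/4\pi$. These restrictions have length at least $\lambda_b$. Therefore, for almost every $r$,
\begin{equation}\label{eq:X}
X_b(r)\doteq\frac12\int_{\partial\B(b,r)}|\D v|^2-\frac{\e_b}r\ \ge\ \frac12\max\Big\{\int_{\partial\B(b,r)}\Big(|\D v|-\frac{\lambda_b}{2\pi r}\Big)^2,\ \int_{\partial\B(b,r)}|\partial_rv|^2\Big\}.
\end{equation}
A map $v\in\WW^{1,1}(\Omega;\NN)$ is \emph{renormalisable}, with \emph{singularities} $b_1,\dots,b_k\in\Omega$, if it is $\WW^{1,2}$ outside every neighbourhood of these points, each $\lambda_{b_j}$ is positive, and
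\[
\Eren(v)\doteq\lim_{r\to0}\Big[\Dir\Big(v;\Omega\setminus\bigcup_j\B(b_j,r)\Big)-\sum_j\e_{b_j}\log\frac1r\Big]<\infty .
\]
By \eqref{eq:X} the bracket increases as $r$ decreases, and the limit is finite exactly when each $X_{b_j}$ is integrable near $0$.

A minimising geodesic $\beta$ is \emph{tangent} to $v$ at a singularity $b$ if $v_l\doteq v(b+r_l\,\cdot)\to\beta$ in $\WW^{1,2}(\Sp)$ for some $r_l\to0$. If $r_l\to0$ are radii of full-measure type (that is, $v_l\in\WW^{1,2}(\Sp)$ and its derivative is given by $\D v$) with $r_lX_b(r_l)\to0$, then a subsequence yields a tangent geodesic. Indeed $\frac12\int_{\Sp}|v_l'|^2\to\e_b$, and a weak limit lies in the same class, so it has energy at least $\e_b$; hence it is a minimising geodesic and the convergence is strong.

We will use the following \emph{dyadic interpolation}. If $v_l\to\beta$ in $\WW^{1,2}(\Sp)$, interpolate linearly in $|x|$ between $v_l$ and $\beta$, in either order, on an annulus $\{r<|x|<2r\}$, and apply $\Pi$. After rescaling, these maps converge to $u_\beta$ in $\WW^{1,2}$, so their Dirichlet energies tend to $\e(\beta)\log2$.

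\section{Estimates at a single scale}\label{sec:scale}

\subsection{Locating the singularities}
A bound on $m_u(s)$ at one value of $s$ confines the topology of $u$ to boundedly many discs of radius $1/s$.

\begin{lemma}\label{lem:structure}
There are $C_1\ge1$ and $s_1>4/d$ with the following property. Let $u\in\WW^{1,1}_g(\Omega;\NN)$, $M\ge1$ and $s\ge s_1$ satisfy $m_u(s)\le M$. Then there exist
\begin{itemize}
\item a non-empty set $A$ of at most $C_1M$ points, all within $1/s$ of $\Omega$,
\item a countable union of discs $Z\supset\bigcup_{a\in A}\cB(a,1/s)$, whose diameters sum to at most $C_1M/s$,
\item a continuous map $\hat u:\overline{\Omega'}\setminus\bigcup_{a\in A}\cB(a,1/s)\to\NN$, homotopic to $U$ on $\partial\Omega'$,
\end{itemize}
such that for every centre $c$ and almost every $r$ with $\partial\B(c,r)\subset\Omega'\setminus Z$, the restriction of $\bar u$ to $\partial\B(c,r)$ is a $\WW^{1,1}$ loop homotopic to that of $\hat u$.
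\end{lemma}

\begin{proof}
Let $u_t(x)$ be the mean of $\bar u$ on $\B(x,t)$. By the Poincar\'e inequality, there is $\delta\in(0,\frac12)$ depending only on $\NN$ such that $\Pi(u_t(x))$ is defined whenever $\int_{\B(x,t)}|\D\bar u|\le6\delta t$. Put $\eps=\delta/s$ and $h=\mathbf 1_\Omega(|\D u|-s)_+$, so that $\int h\le M/s$. Call a pair $(x,t)\in\overline{\Omega'}\times(0,\eps]$ \emph{bad} if $\int_{\B(x,t)}h>\delta t$. If $s_1$ is large, the Cauchy--Schwarz inequality gives $\int_{\B(x,t)\setminus\Omega}|\D U|\le\delta t$ for all $t\le\eps$. So a pair that is not bad satisfies
\[
\int_{\B(x,t)}|\D\bar u|\le\pi st^2+2\delta t\le6\delta t .
\]

Let $A$ be a maximal set of points $a$ such that $(a,\eps)$ is bad and the discs $\B(a,\eps)$ are disjoint. If it is empty, add any point of $\Omega$. Then $\#A\le M/\delta^2$, and every $x$ with $(x,\eps)$ bad lies within $2\eps<1/s$ of $A$. Hence $\hat u=\Pi\circ u_\eps$ is defined on the stated set. For large $s_1$ it is uniformly close to $U$ on $\partial\Omega'$.

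By Vitali's covering lemma, the centres of all bad pairs are covered by discs $\B(x_j,5t_j)$ with $\delta\sum_jt_j\le M/s$. Let $Z$ be the union of these and the $\cB(a,1/s)$. On a circle avoiding $Z$, the loops $\Pi\circ u_t$ with $0<t\le\eps$ are all defined and homotopic. Finally $u_t\to\bar u$ in $\WW^{1,1}(\Omega')$. Along a sequence $t\to0$, the convergence therefore holds in $\WW^{1,1}$, hence uniformly, on almost every circle centred at $c$.
\end{proof}

\begin{lemma}[Merging]\label{lem:merge}
Let $A$ consist of $N\ge1$ points and let $R_0>0$. There are sets $A=A_0\supset\dots\supset A_{N-1}$ and radii $R_j\le R_j'$, with $R_{j+1}=10R_j'$ and $R'_{N-1}=\infty$, such that:
\begin{enumerate}[\rm(a)]
\item $A\subset\bigcup_{a\in A_j}\cB(a,R_j/2)$;
\item the discs $\cB(a,r)$, $a\in A_j$, are disjoint whenever $R_j<r<R_j'$;
\item the annuli $\{R_j<|x-a|<R_j'\}$, where $a\in A_j$ and $0\le j<N$, are pairwise disjoint.
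\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_j'$ be the larger of $R_j$ and half the least distance between two points of $A_j$. Obtain $A_{j+1}$ by deleting one point of a closest pair. Then (b) is clear, and (a) follows by induction since $R_j/2+2R_j'\le R_{j+1}/2$. For $i<j$ and $a\in A_i$, (a) gives $\B(a,R_i')\subset\B(a',R_j)$ for some $a'\in A_j$. With (b) this proves (c).
\end{proof}

We will apply this to the set $A$ of Lemma \ref{lem:structure}, with $R_0\ge2/s$. If $R_j<r<R_j'$ and $r\le d/2$, the discs $\cB(a,r)$, $a\in A_j$, are then disjoint, lie in $\Omega'$, and contain all the discs on which $\hat u$ is undefined in their interiors. Hence
\begin{equation}\label{eq:resolution}
\big(\hat u|_{\partial\B(a,r)}\big)_{a\in A_j}\text{ is a resolution of }g,\text{ whose classes do not depend on }r.
\end{equation}

\subsection{Gluing on annuli}
Here $v'$ denotes the derivative along the circle with respect to arc length.

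\begin{lemma}\label{lem:glue}
Let $0<r\le1$.
\begin{enumerate}[\rm(a)]
\item Let $v\in\WW^{1,1}(\partial\B(0,r);\NN)$ have length at most $L$. There is an $\NN$-valued $\WW^{1,1}$ map $w$ on $E=\{r<|x|<3r\}$ joining $v$ to its preferred geodesic, such that
\[
\F_n(w;E)\le C(L)\Big(1+r\int_{\partial\B(0,r)}f_n(|v'|)\Big)^{1/2}.
\]
The same holds with $\Dir$ and $t^2/2$ in place of $\F_n$ and $f_n$.
\item Let $v_n\in\WW^{1,1}(\partial\B(0,r);\NN)$ converge uniformly to $v\in\WW^{1,2}(\partial\B(0,r);\NN)$, with $\int f_n(|v_n'|)$ bounded. For large $n$ there are $h_n\to0$ and $\NN$-valued $\WW^{1,1}$ maps $w_n$ on $E_n=\{r<|x|<r+h_n\}$ joining $v_n$ to $v$, such that $\F_n(w_n;E_n)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\ell$ be the length of $v$. Write $v(re^{i\theta})=c(\varphi(\theta))$, where $c$ is $2\pi$-periodic with constant speed $\ell/2\pi$, and $\varphi$ is absolutely continuous and non-decreasing with $\varphi(0)=0$ and $\varphi(2\pi)=2\pi$. Given $h\in(0,1]$, set
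\[
w\big(r(1+h\tau)e^{i\theta}\big)=c\big((1-\tau^2)\varphi(\theta)+\tau^2\theta\big),\qquad0\le\tau\le1 .
\]
The radial derivative is at most $2\tau\ell/(hr)$ and the tangential one at most $(1-\tau^2)|v'|+\tau^2\ell/r$. By convexity of the square,
\[
|\D w|^2\le(1-\tau^2)|v'|^2+\tau^2\frac{5\ell^2}{h^2r^2}\le\max\Big\{|v'|^2,\frac{5\ell^2}{h^2r^2}\Big\}.
\]
Also $\D w$ has rank at most one. By \eqref{eq:quad} and \eqref{eq:growth}, this annulus contributes at most $C(hr\int f_n(|v'|)+1+L^2/h)$. On the remaining annulus we join $c$ to its preferred geodesic with $|\D w|\le C(L)/r$, at a cost $C(L)$. Now take $h=(1+r\int f_n(|v'|))^{-1/2}$. The Dirichlet case is identical.

(b) Let $h_n=\|v_n-v\|_\infty+1/n$. At radius $r+\tau h_n$ set $z=(1-\tau^2)v_n+\tau^2v$ and $w_n=\Pi(z)$. At points of $\NN$, $\D\Pi$ is an orthogonal projection, and $|z-v_n|\le\tau^2h_n$. So for large $n$ the square of the operator norm of $\D\Pi(z)$ is at most $1+\tau^2/2$. Since $|\partial_rz|\le2\tau$, we get
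\[
|\D w_n|^2\le\Big(1+\frac{\tau^2}2\Big)\Big[(1-\tau^2)|v_n'|^2+\tau^2(|v'|^2+4)\Big]\le\max\big\{|v_n'|^2,\ 3|v'|^2+12\big\}.
\]
Moreover $|\partial_1w_n\wedge\partial_2w_n|\le C(|v_n'|+|v'|)$. As $f_n(t)/t$ is non-decreasing, \eqref{eq:diverge} shows that $\int|v_n'|$ is bounded for large $n$. Hence $\F_n(w_n;E_n)=O(h_n)$.
\end{proof}

\subsection{A Caccioppoli inequality}

\begin{proposition}\label{prop:cacc}
Let $u\in\WW^{1,1}_g(\Omega;\NN)$ satisfy $\F_n(u;\Omega)\le\mathrm I_n+K$. Let $A'$ be a set of at most $N$ points and $R\le\rho_N/6$, such that the discs $\cB(a,2R)$, $a\in A'$, are disjoint and lie in $\Omega'$. Suppose there is $G\subset(R,2R)$ with $|G|\ge R/2$ such that, for $r\in G$, the loops $v_a=\bar u|_{\partial\B(a,r)}$ have length at most $L$ and form a resolution of $g$ with $\sum_a\e(v_a)\le\sigma$. Then
\[
\F_n\Big(u;\Omega\setminus\bigcup_{a\in A'}\B(a,2R)\Big)\le\Lambda\sigma W_n(1,1/R)+C(K,N,L).
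\]
\end{proposition}

\begin{proof}
The function $\Phi(r)=\F_n(\bar u;\Omega'\setminus\bigcup_a\B(a,r))$ is absolutely continuous and non-increasing. For almost every $r\in G$ we build a competitor from the model map of the resolution $(v_a)_a$. On each $\B(b_i,r)$ we replace it by a translate of the corresponding $\bar u|_{\B(a,r)}$, and on $\B(b_i,3r)\setminus\B(b_i,r)$ by the map from Lemma \ref{lem:glue}(a). By \eqref{eq:growth} and \eqref{eq:model},
\[
\mathrm I_n\le\sum_a\F_n(\bar u;\B(a,r))+\Lambda\sigma W_n(1,1/R)+C+C\sqrt{r|\Phi'(r)|}.
\]
On the other hand $\F_n(\bar u;\Omega')\le\mathrm I_n+K+C$. So there is $C_2=C_2(K,N,L)$ such that $Y=\Phi-\Lambda\sigma W_n(1,1/R)-C_2$ satisfies $Y\le C_2\sqrt{r|Y'|}$ almost everywhere on $G$. If $Y(2R)>0$, then $1/Y$ is positive and non-decreasing on $[R,2R]$, with derivative at least $1/(2C_2^2R)$ on $G$. Thus $Y(2R)\le4C_2^2$ in all cases.
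\end{proof}

\section{Compactness}\label{sec:compact}

\subsection{Compactness theorem}

\begin{theorem}\label{thm:compact}
Let $(F_n)_n$ be admissible, and let $u_n\in\WW^{1,1}_g(\Omega;\NN)$ satisfy $\F_n(u_n;\Omega)\le\mathrm I_n+K$ for some constant $K$. Along a subsequence, $u_n$ converges weakly in $\WW^{1,1}$ to a renormalisable map $u_*$ with trace $g$. There is a finite set $P\subset\overline\Omega$, containing the singularities of $u_*$, such that
\begin{equation}\label{eq:locbound}
\limsup_{n\to\infty}\F_n(u_n;\Omega\setminus V)<\infty\quad\text{for every neighbourhood $V$ of $P$.}
\end{equation}
\end{theorem}

\subsection{Transplanting the cores}
In this subsection we only assume that $u_n\in\WW^{1,1}_g(\Omega;\NN)$ converges weakly to $u_*$, and that \eqref{eq:locbound} holds for a finite set $P\subset\overline\Omega$. By Lemma \ref{lem:lsc}, $\bar u_*$ is $\WW^{1,2}$ away from $P$. We consider radii $\rho<d$ so small that the discs $\cB(a,\rho)$, $a\in P$, are disjoint. Such a radius is \emph{good} if, on each circle $\partial\B(a,\rho)$, the trace of $\bar u_*$ is $\WW^{1,2}$, and the traces $v_n$ of $\bar u_n$ are $\WW^{1,1}$ and converge to it uniformly with $\int f_n(|v_n'|)$ bounded.

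\begin{lemma}\label{lem:transplant}
\begin{enumerate}[\rm(a)]
\item Given countably many sets of such radii, each of positive measure, one can pick a radius from each and pass to a subsequence so that all the chosen radii are good.
\item Let $\rho$ be good, $a\in P$, $v=\bar u_*(a+\rho\,\cdot)$ and $\rho'>\rho$. There are $w_n\in\WW^{1,1}(\B(0,\rho');\NN)$ with $w_n(\rho'\,\cdot)=v$ on $\Sp$ and
\[
\F_n(w_n;\B(0,\rho'))\le\F_n(\bar u_n;\B(a,\rho))+\frac12\log\frac{\rho'}\rho\int_{\Sp}|v'|^2+o(1).
\]
\item Let $\rho$ be good and $J\subset P$, and let $\cB(b_a,\rho)\subset\Omega$, $a\in J$, be disjoint discs whose complement in $\Omega$ is $E$. If $w\in\WW^{1,2}(E;\NN)$ has trace $g$ on $\partial\Omega$ and $w(b_a+\rho\,\cdot)=\bar u_*(a+\rho\,\cdot)$ on $\Sp$ for $a\in J$, then
\[
\limsup_{n\to\infty}\Big[\mathrm I_n-\sum_{a\in J}\F_n(\bar u_n;\B(a,\rho))\Big]\le\Dir(w;E).
\]
\end{enumerate}
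\end{lemma}

\begin{proof}
(a) Along a subsequence, $\bar u_n\to\bar u_*$ in $\LL^1$ on almost every circle. By Fatou's lemma and \eqref{eq:locbound}, for almost every $\rho$ the sum over $a\in P$ of $\int_{\partial\B(a,\rho)}f_n(|\D\bar u_n|)$ is bounded along a further subsequence. Since $f_n(t)/t$ is non-decreasing, \eqref{eq:diverge} makes the derivatives of the traces equi-integrable. So the traces are equicontinuous and converge uniformly. Now choose the radii one after another and diagonalise.

(b) Use the translate of $\bar u_n$ on $\B(0,\rho)$, then the map from Lemma \ref{lem:glue}(b), and then the cone $u_v$ up to radius $\rho'$.

(c) Take $\rho'>\rho$ close to $\rho$ and fill the discs $\B(b_a,\rho')$ using (b). Outside them use $w\circ\Psi$, where $\Psi$ maps their complement onto $E$, is radial near each $b_a$, is the identity elsewhere, and has bi-Lipschitz constant tending to $1$ as $\rho'\searrow\rho$. Let $n\to\infty$ and then $\rho'\searrow\rho$.
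\end{proof}

\subsection{Proof of Theorem \ref{thm:compact}}
We write $m_n=m_{u_n}$ and do not relabel subsequences. Constants may depend on $K$.

\subsubsection*{Step 1: A reference scale}
By \eqref{eq:growth} and \eqref{eq:upper}, $\int_\Omega f_n(|\D u_n|)\le C\V(f_n)$ for large $n$. Choose $T_n$ with $W_n(1,T_n)=\V(f_n)/2$. By Lemma \ref{lem:calc}(a), $T_n\to\infty$ and $\mu_n([T_n,\infty))\ge\V(f_n)/3$ for large $n$. So \eqref{eq:layer} provides $M_0\ge1$ and $s_n^0\ge T_n$ with $m_n(s_n^0)\le M_0$. Let $A_n^0$, $Z_n^0$, $\hat u_n^0$ be given by Lemma \ref{lem:structure} at this scale, and let $N_0=\lceil C_1M_0\rceil$.

Consider the closed discs $D\subset\Omega'$ whose boundary meets none of the small discs $\cB(a,1/s_n^0)$, $a\in A_n^0$. We claim that the class of $\hat u_n^0|_{\partial D}$ depends only on $D\cap A_n^0$. If this set is empty, the class is trivial. Otherwise, let $D_0$ and $D_1$ contain the same points of $A_n^0$, and write $D_i=\{p_i\le0\}$ with $p_i(x)=|x-c_i|^2-r_i^2$. The function $p_t=(1-t)p_0+tp_1$ is negative on the enclosed small discs and positive on the others. Hence $\{p_t=0\}$ is a continuous family of circles in $D_0\cup D_1$ avoiding all small discs, which proves the claim.

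Thus the set $\mathcal L_n$ of values of $\lambda(\hat u_n^0|_{\partial D})$ has at most $2^{N_0}$ elements. Order them, and pass to a subsequence along which each is either bounded or divergent. This gives $L_0$ such that
\begin{equation}\label{eq:gap}
\text{for every $L$,}\quad\mathcal L_n\cap(L_0,L]=\varnothing\quad\text{for all large $n$.}
\end{equation}
We now fix
\[
\sigma_0=\frac{N_0L_0^2}{4\pi},\qquad M=M_0+\Lambda^2\sigma_0,\qquad N=\lceil C_1M\rceil .
\]

\subsubsection*{Step 2: The first moderate scale is bounded}
Let $S$ be large, depending on $M$. The constants in this step are independent of $S$, and $n$ is large depending on $S$. Define
\[
s_n=\min\{s\ge S:m_n(s)\le M\},
\]
so that $s_n\le s_n^0$. Let $A_n$, $Z_n$, $\hat u_n$ be given by Lemma \ref{lem:structure} at the scale $s_n$. Apply Lemma \ref{lem:merge} to $A_n$ with $R_0=8N^2/s_n$, and take the first $j$ with $R_j'>2R_j$. Call the resulting set and radius $A_n'$ and $R$. Then $R_0\le R\le20^NR_0$, so the set $V_n=\bigcup_{a\in A_n'}\B(a,2R)$ satisfies
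\begin{equation}\label{eq:L1}
\int_{V_n}|\D\bar u_n|\le s_n|V_n|+\frac M{s_n}+\|\D U\|_{\LL^2}|V_n|^{1/2}\le\frac C{s_n}.
\end{equation}

The radii $r\in(R,2R)$ for which some circle $\partial\B(a,r)$, $a\in A_n'$, meets $Z_n\cup Z_n^0$ have measure at most $2N^2/s_n\le R/4$. By \eqref{eq:L1} there is a constant $L$ such that, outside another set of measure $R/4$, all loops $v_a=\bar u_n|_{\partial\B(a,r)}$ have length at most $L$.

For almost all remaining radii, each $v_a$ is homotopic to the restrictions of both $\hat u_n$ and $\hat u_n^0$. By \eqref{eq:resolution}, the $v_a$ form a resolution of $g$. By Step 1, at most $N_0$ of them are non-trivial, and \eqref{eq:gap} gives $\lambda(v_a)\le L_0$. Hence Proposition \ref{prop:cacc} applies with $\sigma=\sigma_0$:
\begin{equation}\label{eq:outer}
\F_n(u_n;\Omega\setminus V_n)\le\Lambda\sigma_0W_n(1,s_n)+C.
\end{equation}

For $S\le t<s_n$ we have $m_n(t)>M$, so \eqref{eq:L1} gives $\int_{\Omega\setminus V_n}(|\D u_n|-t)_+\ge M/t-C/s_n$. Integrating with respect to $f_n''$ over $[S,s_n)$ and using Lemma \ref{lem:calc}(a), we obtain
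\[
\int_{\Omega\setminus V_n}f_n(|\D u_n|)\ge M\,W_n(S,s_n)-C.
\]
By \eqref{eq:growth} and \eqref{eq:outer}, the left-hand side is at most $\Lambda^2\sigma_0W_n(1,s_n)+C$. Since $M-\Lambda^2\sigma_0\ge1$, it follows that
\[
W_n(S,s_n)\le\Lambda^2\sigma_0W_n(1,S)+C\le C\log S .
\]
By \eqref{eq:diverge}, the sequence $(s_n)_n$ is bounded for each fixed $S$.

\subsubsection*{Step 3: The limit map}
Apply Step 2 with $S=j$ for all large integers $j$. By a diagonal argument we may assume that, for each $j$, $s_n$ converges to some $s^j\ge j$, and $A_n'$ converges to a set $A^j$ of at most $N$ points. For a suitable constant $C_3$, the sets $V^j=\bigcup_{a\in A^j}\B(a,C_3/s^j)$ contain $V_n$ for large $n$. Therefore
\begin{equation}\label{eq:logbound}
\limsup_n\F_n(u_n;\Omega\setminus V^j)\le C\log s^j,\qquad\limsup_n\int_\Omega(|\D u_n|-2s^j)_+\le\frac M{s^j}.
\end{equation}
The second bound shows that $(\D u_n)_n$ is equi-integrable. So a subsequence converges weakly in $\WW^{1,1}$ to some $u_*\in\WW^{1,1}_g(\Omega;\NN)$. Along a subsequence in $j$, the sets $A^j$ converge to a finite set $P\subset\overline\Omega$, and the first bound gives \eqref{eq:locbound}.

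\subsubsection*{Step 4: The limit is renormalisable}
Let $\Theta(\rho)=\rho\sum_{a\in P}\int_{\partial\B(a,\rho)}|\D\bar u_*|^2$, and fix a small $\rho_*>0$. The radii $\rho\in(1/s^j,\rho_*)$ for which one of these circles meets $V^j$ form at most $N^2$ intervals of length at most $2C_3/s^j$. Their measure for $\mathrm d\rho/\rho$ is thus bounded uniformly in $j$. Over the other radii, $\int\Theta\dd\rho/\rho\le C_4\log s^j$ by \eqref{eq:logbound} and Lemma \ref{lem:lsc}, with $C_4$ independent of $j$ and $\rho_*$. Letting $j\to\infty$, we see that $\{\Theta\le2C_4\}$ has positive measure in $(0,\rho_*)$. By Lemma \ref{lem:transplant}(a), we may assume there are good radii $r_l\to0$ with $\Theta(r_l)\le2C_4$.

The classes of $\bar u_*$ around the points of $P$ form a resolution of $g$. We use its model map outside discs of radius $3r_l$, and join it to the loops $\bar u_*(a+r_l\,\cdot)$ by the Dirichlet case of Lemma \ref{lem:glue}(a). This gives a map $w$ as in Lemma \ref{lem:transplant}(c), with $J=P$ and Dirichlet energy at most $\sum_a\e_a\log(1/r_l)+C$. Since $\F_n(\bar u_n;\Omega')\le\mathrm I_n+C$, Lemmas \ref{lem:transplant}(c) and \ref{lem:lsc} yield
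\[
\Dir\Big(\bar u_*;\Omega'\setminus\bigcup_{a\in P}\B(a,r_l)\Big)\le\sum_{a\in P}\e_a\log\frac1{r_l}+C,
\]
with $C$ independent of $l$. Hence each $X_a$ is integrable near $0$. By \eqref{eq:X}, the function $|\D\bar u_*|-\lambda_a/(2\pi|x-a|)$ is square integrable near $a$.

If $\lambda_a=0$, then $\bar u_*$ is $\WW^{1,2}$ near $a$. If $\lambda_a>0$, then $a\notin\partial\Omega$: otherwise $\bar u_*=U$ on an exterior cone with vertex $a$, on which $1/|x-a|$ would be square integrable. So $u_*$ is renormalisable, with singularities at the points of $P$ where $\lambda_a>0$. \qed

\section{Convergence of almost minimisers}\label{sec:conv}

\subsection{Upper bound}
Extending a competitor in \eqref{eq:Q} by the cone shows that
\begin{equation}\label{eq:mono}
\limsup_{n\to\infty}\big[\mathrm Q_n(\gamma,\rho')-\mathrm Q_n(\gamma,\rho)\big]\le0\qquad\text{for }\rho<\rho'.
\end{equation}

\begin{proposition}\label{prop:upper}
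If $v$ is renormalisable, with trace $g$ and tangent geodesics $\beta_j$ at its singularities $b_j$, then
\[
\limsup_{\rho\to0}\ \limsup_{n\to\infty}\Big[\mathrm I_n-\sum_j\mathrm Q_n(\beta_j,\rho)\Big]\le\Eren(v).
\]
\end{proposition}

\begin{proof}
Let $\eps>0$, and choose small radii $r_j$ for which $v(b_j+r_j\,\cdot)$ is close to $\beta_j$ in $\WW^{1,2}(\Sp)$. Replace $v$ by the dyadic interpolation on $\B(b_j,r_j)\setminus\B(b_j,r_j/2)$, and by the cone over $\beta_j$ inside. For $\rho<\min_jr_j/2$, the new map has Dirichlet energy at most $\Eren(v)+\sum_j\e(\beta_j)\log(1/\rho)+\eps$ outside the discs $\B(b_j,\rho)$. Fill these discs with almost optimal maps for \eqref{eq:Q}, and let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $u_*$ be given by Theorem \ref{thm:compact}, with singularities $a_1,\dots,a_\kappa$. Since each $X_{a_i}$ is integrable, Lemma \ref{lem:transplant}(a) lets us choose good radii $r_l\to0$ with $r_l\sum_iX_{a_i}(r_l)\to0$. We may assume that $u_*(a_i+r_l\,\cdot)$ converges in $\WW^{1,2}(\Sp)$ to a tangent geodesic $\gamma_i$.

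Apply Lemma \ref{lem:transplant}(c) with $J=\{a_1,\dots,a_\kappa\}$ and $b_a=a$. Since $\F_n(u_n;\Omega)=\mathrm I_n+o(1)$, every $w\in\WW^{1,2}(\Omega_{r_l};\NN)$ with the same trace as $u_*$ satisfies
\[
\Dir(u_*;\Omega_{r_l})\le\liminf_n\F_n(u_n;\Omega_{r_l})\le\limsup_n\F_n(u_n;\Omega_{r_l})\le\Dir(w;\Omega_{r_l}).
\]
This proves (i) for $\rho=r_l$, and hence for all small $\rho$. Taking $w=u_*$ gives
\begin{equation}\label{eq:energyconv}
\F_n(u_n;\Omega_{r_l})\to\Dir(u_*;\Omega_{r_l}).
\end{equation}
By Lemma \ref{lem:lsc} we obtain (ii), and $\D u_n\to\D u_*$ in $\LL^1(\Omega_{r_l})$ for each $l$. Equi-integrability extends this convergence to $\Omega$.

Next fix $\rho>0$ and let $4r_l<\rho$. We build a competitor for $\mathrm Q_n(\gamma_i,\rho)$. On $\B(0,2r_l)$ use the map from Lemma \ref{lem:transplant}(b), then the dyadic interpolation up to radius $4r_l$, and then the cone over $\gamma_i$. This gives
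\[
\limsup_n\big[\mathrm Q_n(\gamma_i,\rho)-\F_n(u_n;\B(a_i,r_l))\big]\le\e(\gamma_i)\log\frac1{r_l}+\eps_l,
\]
where $\eps_l\to0$. Summing over $i$, using \eqref{eq:energyconv} and letting $l\to\infty$, we find
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\Big[\mathrm I_n-\sum_i\mathrm Q_n(\gamma_i,\rho)\Big]\ge\Eren(u_*)\qquad\text{for every }\rho>0.
\end{equation}
Together with Proposition \ref{prop:upper} this proves (iii), and the choice $v=u_*$ gives (iv). \qed

\section{Polar convex integrands}\label{sec:polar}

\subsection{The leading order}
The point of the next result is that the constant is uniform in $f$, although $f(t)/t^2$ may oscillate.

\begin{proposition}\label{prop:sharp}
Let $f$ be a Young function satisfying \eqref{eq:quad}, with $\V(f)<\infty$. Then for all $u\in\WW^{1,1}_g(\Omega;\NN)$,
\[
\int_\Omega f(|\D u|)\dd x\ge\Esg(g)\V(f)-C(\Lambda,\Omega,\NN,g).
\]
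\end{proposition}

\begin{proof}
We may assume that $E\doteq\Esg(g)>0$. Let $\Sigma=\{s\ge s_1:m_u(s)\le E\}$. For $s\in\Sigma$ consider $\tilde f(t)=\int_{[0,s]}(t-\tau)_+\,f''(\mathrm d\tau)$. This Young function equals $f$ on $[0,s]$, and satisfies $\tilde f\le f$ and $\tilde f(t)\le5\Lambda st$. We claim that
\begin{equation}\label{eq:claim}
\int_\Omega\tilde f(|\D u|)\ge E\,W_f(1,s)-C.
\end{equation}

Apply Lemma \ref{lem:structure} with $M=\max\{1,E\}$, and Lemma \ref{lem:merge} with $R_0=2/s$. Let $R_j''=\min\{R_j',d/2\}$, and consider an index $j$ with $R_j<R_j''$. For $a\in A_j$, let $\ell_a$ be the smaller of $\sqrt{4\pi E}$ and $\lambda(\hat u|_{\partial\B(a,r)})$, where $R_j<r<R_j''$. Each $\ell_a$ is zero or lies in $[\sys,\sqrt{4\pi E}]$, and $\sum_a\ell_a^2/4\pi\ge E$ by \eqref{eq:resolution}.

For almost every such $r$ whose circle avoids $Z$, Jensen's inequality gives
\[
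\int_{\partial\B(a,r)}\tilde f(|\D\bar u|)\ge2\pi r\tilde f\Big(\frac{\ell_a}{2\pi r}\Big).
\]
The right-hand side is at most $Cs$, and the excluded radii have measure at most $C/s$. So by Lemma \ref{lem:calc}(b), the annuli of index $j$ contribute at least $E\,W_f(1/R_j'',1/R_j)-C$ to $\int_{\Omega'}\tilde f(|\D\bar u|)$. All the annuli are disjoint and their number is bounded. The intervals $(R_j,R_j'')$ cover $(1/s,1)$ up to a set of bounded measure for $\mathrm dr/r$. Summing over $j$, and noting that $U$ contributes at most $C$, we obtain \eqref{eq:claim}.

If $\Sigma$ is empty, the proposition follows from \eqref{eq:layer} and Lemma \ref{lem:calc}(a). If $\Sigma$ is unbounded, let $s\to\infty$ in \eqref{eq:claim}. Otherwise take $s=\max\Sigma$, so that $m_u>E$ on $(s,\infty)$. Then
\[
\int_\Omega f(|\D u|)=\int_\Omega\tilde f(|\D u|)+\int_{(s,\infty)}m_u\dd\mu_f\ge E\,W_f(1,s)+E\,W_f(s,\infty)-C.\qedhere
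\]
\end{proof}

\subsection{Systolic geodesics}
For $\NN=\Sp$ and $f(t)=t^p$, the minimality of the cone is known \cite{HLW}. The following proof is a version of Jerrard's construction \cite{J}.

\begin{proposition}\label{prop:sys}
Let $\gamma$ be a minimising geodesic of length $\lambda=\sys$, and let $f$ be any Young function. Then $u_\gamma$ minimises $\int_{\B(0,\rho)}f(|\D u|)$ among maps in $\WW^{1,1}(\B(0,\rho);\NN)$ with the same trace.
\end{proposition}

\begin{proof}
By superposition and monotone convergence, it suffices to treat $f(t)=(t-s)_+$ with $s>0$. Put $\Psi(r)=\int_0^r(\lambda-2\pi st)_+\dd t$ and $R=\lambda/(2\pi s)$. The function $\Psi$ is concave and subadditive, and $\int_{\R^2}f(|\D u_\gamma|)=\Psi(R)$. After extending a competitor $u$ by $u_\gamma$, we must show that $\int_{\R^2}f(|\D u|)\ge\Psi(R)$.

Maps that are smooth outside a finite set are dense in $\WW^{1,1}(\B(0,2\rho);\NN)$ \cite[Thm.~2]{Be}. Take a subsequence of approximations and a radius $T\in(\rho,2\rho)$ such that $\partial\B(0,T)$ avoids their singular points and the convergence holds in $\WW^{1,1}$ on this circle. Outside $\B(0,T)$, replace each approximation by the cone over its trace. The new maps converge to $u$ in $\WW^{1,1}_{\mathrm{loc}}(\R^2)$, and are eventually homotopically non-trivial on large circles. Since $f$ is Lipschitz, it is enough to prove that $\int_{\B(0,T+2R)}f(|\D v|)\ge\Psi(R)$ for any such map $v$.

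We maintain a finite family of disjoint closed discs $D$, of radii $r_D$, that cover the singular points and satisfy $\int_Df(|\D v|)\ge\Psi(r_D)$. Initially these are the points themselves. Around at least one of the discs, $v$ is non-trivial on slightly larger concentric circles. We enlarge that disc until it meets another. The inequality persists, because each of its boundary circles satisfies $\int f(|\D v|)\ge(\lambda-2\pi sr)_+$. We then replace intersecting discs, two at a time, by a disc that contains both and whose radius is the sum of theirs. This preserves the inequality by subadditivity.

Each merger lowers the number of discs, so we can continue until the radii sum to $R$. The discs then lie in $\cB(0,T+2R)$, and $\sum_D\Psi(r_D)\ge\Psi(R)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:polar}}
Part (i) follows from Proposition \ref{prop:sharp} and the polar case of \eqref{eq:upper}.

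The convex functions $f_n$ converge locally uniformly to $t^2/2$. So $W_n(t,\infty)=\V(f_n)-\log t+o(1)$ for each $t>0$. By Lemma \ref{lem:calc}(b), the cone satisfies
\begin{equation}\label{eq:cone}
\F_n(u_\gamma;\B(0,\rho))+\e(\gamma)\log\frac1\rho=\e(\gamma)\V(f_n)+\mathrm H(\gamma)+o(1).
\end{equation}
With \eqref{eq:mono}, this shows that the limit defining $q(\gamma)$ exists and is at most $\mathrm H(\gamma)$. Proposition \ref{prop:sys} gives equality in the systolic case, proving (iii).

For (ii), let $\rho\le1$. The Young function $\rho^2f_n(t/\rho)$ satisfies \eqref{eq:quad} and has vortex energy $W_n(1/\rho,\infty)$. Rescaling to the unit disc and applying Proposition \ref{prop:sharp} with the boundary datum $\gamma_i$ gives
\[
\mathrm Q_n(\gamma_i,\rho)\ge\Esg(\gamma_i)\,W_n(1/\rho,\infty)+\e(\gamma_i)\log\frac1\rho-C,
\]
with $C$ independent of $\rho$. We sum over $i$ and use \eqref{eq:subadd}, \eqref{eq:lower} and (i). Letting $n\to\infty$, we get
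\[
\Big(\sum_i\e(\gamma_i)-\Esg(g)\Big)\log\frac1\rho\le C\qquad\text{for all }\rho\le1.
\]
Hence the resolution $(\gamma_i)_i$ is minimal.

For small $\rho$, the sequences $\mathrm Q_n(\gamma_i,\rho)-\e(\gamma_i)\V(f_n)$ are bounded above by \eqref{eq:cone}. Their sum over $i$ is bounded below, by (i) and Theorem \ref{thm:main}(iv). So we may pass to a subsequence along which each of them converges, for $\rho=1/k$ and all large integers $k$. Theorem \ref{thm:main}(iv) now gives \eqref{eq:expansion}. Finally, if the tangent geodesics $\beta_j$ of $v$ form a minimal resolution, Proposition \ref{prop:upper} bounds the limit in \eqref{eq:expansion} by $\Eren(v)+\sum_jq(\beta_j)$. \qed

\section{The vortex map: universality and splitting}\label{sec:vortex}

Both remaining theorems use the following observation; compare \cite[Thm.~10.1]{MRV}.

\begin{lemma}\label{lem:positive}
Let $\gamma$ be a minimising geodesic. Let $v$ be renormalisable on $\B$, with trace $\gamma$ and exactly one singularity $a$. Then $\Eren(v)\ge0$. If equality holds, the extension of $v$ by $u_\gamma$ is constant on almost every ray from $a$.
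\end{lemma}

\begin{proof}
Since $\B(0,T-1)\subset\B(a,T)\subset\B(0,T+1)$, we have $\Dir(u_\gamma;\B(a,T)\setminus\B)=\e(\gamma)\log T+o(1)$ as $T\to\infty$. Hence the extension satisfies $\Eren(v)=\int_0^\infty X_a(r)\dd r$, and both claims follow from \eqref{eq:X}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vortex}}
It suffices to identify any limit $u_*$ given by Theorem \ref{thm:main}. The degrees $d_i$ of its singularities are non-zero and sum to $1$. For $0<t<1$, let $v_t(x)=u_*(x/t)$ if $|x|<t$ and $v_t(x)=x/|x|$ otherwise. This map has the same tangent geodesics as $u_*$, and
\[
\Eren(v_t)=\Eren(u_*)+\pi\Big(1-\sum_id_i^2\Big)\log\frac1t .
\]
Theorem \ref{thm:main}(iii) gives $\sum_id_i^2\le1$. So there is a single singularity $a$, with tangent geodesic $z\mapsto e^{i\alpha}z$ for some $\alpha\in\R$.

For $T>0$, the map $\exp\big(i\alpha\min\{1,T^{-1}\log(1/|x|)\}\big)\,x/|x|$ has this tangent geodesic, has trace $g$, and has renormalised energy $\pi\alpha^2/T$. Hence $\Eren(u_*)\le0$. By Lemma \ref{lem:positive}, the extension of $u_*$ by $x/|x|$ is constant on rays from $a$. Outside $\B$ this forces $a=0$, and then $u_*=x/|x|$. \qed

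\subsection{Proof of Theorem \ref{thm:counter}}
We choose a metric that makes diagonal shortcuts expensive, in the spirit of \textsc{Hedlund}'s examples \cite{He}.

\subsubsection*{Step 1: The target}
Let $\psi:\R\to[0,1)$ be smooth and $\frac32$-periodic, with $\psi(0)=0$ and mean value $\frac9{10}$. Let $\NN$ be the quotient of $\R^2$ by the lattice $\{(j\pi,\frac32k):j,k\in\mathbb Z,\ j\equiv k\bmod2\}$, with the metric
\[
\frac{\mathrm dy_1^2}{1-\psi(y_2)^2}+\mathrm dy_2^2 .
\]
We embed it isometrically in some $\R^\nu$ by Nash's theorem. By the Cauchy--Schwarz inequality, a curve has speed at least $|\dot y_1|+\psi(y_2)|\dot y_2|$. So the class $(j,k)$ satisfies
\[
\lambda(j,k)\ge\pi|j|+1.35\,|k|.
\]
In particular $g(e^{i\vartheta})=(\vartheta,0)$ is a minimising geodesic of length $2\pi$, in the class $(2,0)$.

Consider a resolution of $g$ by non-trivial classes $(j_i,k_i)$, so that $\sum_ij_i=2$. If some $|j_i|\ge2$, then $\sum_i\lambda_i^2\ge4\pi^2$, with equality only if this is the sole class. Otherwise at least two classes have $j_i=1$. Their $k_i$ are odd, so
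\[
\sum_i\lambda_i^2\ge2(\pi+1.35)^2>40>4\pi^2 .
\]
Thus $\Esg(g)=\pi$, and the only minimal resolution is the class of $g$ itself. For this class $\mathrm H=0$, and Lemma \ref{lem:positive} gives the last assertion of the theorem.

\subsubsection*{Step 2: Splitting lowers the total variation}
Let $\eps=\frac1{10}$ and $p_\pm=(0,\pm\eps)$. The disc $\B$ is the union of the rhombus with vertices $(\pm1,0)$ and $p_\pm$, an upper cap and a lower cap. We define a map $w$ on each piece.

On the upper cap, let $w=g(e^{i\vartheta})$ on the segment from $p_+$ to $e^{i\vartheta}$, for $0\le\vartheta\le\pi$. On the lower cap do the same with $p_-$ and $-\pi\le\vartheta\le0$. On the rhombus, for $-1\le t\le1$, let $w=(0,\frac32\chi(t))$ on the broken line from $p_+$ through $(t,0)$ to $p_-$. Here $\chi=1$ for $t\le-\eps/2$, $\chi=0$ for $t\ge\eps/2$, and $\chi$ is affine in between.

Since $(0,\frac32)$ and $(\pm\pi,0)$ are the same point of $\NN$, the pieces match. The map $w$ is locally Lipschitz away from $p_\pm$, with $|\D w|\le C/|x-p_\pm|$ near these points, so $w\in\WW^{1,1}_g(\B;\NN)$. The curves $\vartheta\mapsto(\vartheta,0)$ and $y_2\mapsto(0,y_2)$ have unit speed. The coarea formula and $\sqrt{1+z}\le1+z/2$ therefore give
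\begin{align*}
\int_\B|\D w|&\le2\int_0^\pi\sqrt{1-2\eps\sin\vartheta+\eps^2}\dd\vartheta+\frac32\cdot2\sqrt{\eps^2+\eps^2/4}\\
&\le2\pi-4\eps+\pi\eps^2+\frac{3\sqrt5}2\eps\ \le\ 2\pi-c,\qquad\text{where }c=0.03.
\end{align*}

\subsubsection*{Step 3: Insertion into the core}
Both choices of $f$ satisfy $t-1\le f(t)\le t$. Hence $k_nt-k_n^2\le f_n(t)\le k_nt$. Let $\tau=c/2\pi$ and $r_n=\tau/k_n$. Then
\[
\F_n\big(w(\cdot/r_n);\B(0,r_n)\big)\le\tau(2\pi-c),\qquad\F_n\big(u_g;\B(0,r_n)\big)\ge2\pi\tau-\pi\tau^2 .
\]
Replacing $u_g$ by $w(\cdot/r_n)$ on $\B(0,r_n)$ thus saves at least $c\tau-\pi\tau^2=c^2/4\pi$. Since $\F_n(u_g;\B)=\pi\V(f_n)$, we conclude that
\[
\mathrm I_n\le\pi\V(f_n)-\frac{c^2}{4\pi}\qquad\text{for all large }n .
\]
The same competitor shows that $q(g)\le-c^2/4\pi<0=\mathrm H(g)$. \qed

\end{document}
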